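\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,a4wide}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\pd}{p.d.}
\DeclareMathOperator{\id}{i.d.}
\DeclareMathOperator{\findim}{fin.dim}
\newcommand{\bnabla}{\overline{\nabla}}
\newcommand{\bDelta}{\overline{\Delta}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Pf}{\mathcal{P}(A)^{<\infty}}
\newcommand{\opp}{\mathrm{opp}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Two-step tilting and finitistic dimension:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short proofs of the theorems of Frisk and Mazorchuk on stratified
algebras with properly stratified Ringel dual. These describe the modules of
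finite projective dimension by means of one generalized tilting module,
compute the finitistic dimension, and establish the two-step duality. The
proofs only inspect the highest degree in which an extension group is
non-zero. They also give more: if such an algebra has a simple preserving
duality, then its finitistic dimension is twice the projective dimension of
its own characteristic tilting module. No duality for the Ringel dual is
required.
\end{abstract}

\section{Introduction}\label{s1}

Ringel duality was discovered for quasi-hereditary algebras in \cite{Ri} and
carried over to standardly stratified algebras in \cite{AHLU}. One of its
applications is to homological dimensions. In \cite{MP} it was conjectured
that a properly stratified algebra $A$ with a simple preserving duality
satisfies $\findim(A)=2\pd(T)$, where $T$ is the characteristic tilting
module. This was proved in \cite{MO} when $T$ is also cotilting, that is, when
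$A$ is Gorenstein, see \cite{CM}. In general the formula fails, see
\cite[Section~4]{Ma}.

A larger class of algebras, those whose Ringel dual $R$ is properly
stratified, was singled out by Frisk and Mazorchuk in \cite{FM}. For such an
algebra the characteristic tilting $R$-module $T^{(R)}$ corresponds to an
$A$-module $H$, and the main results of \cite{FM} are as follows:
\begin{enumerate}[(i)]
\item $H$ is a generalized tilting module, which is ext-injective among the
modules of finite projective dimension;
\item these modules form a contravariantly finite subcategory, and
$\findim(A)=\pd(H)$;
\item a simple preserving duality for $A$ forces $\findim(A)=2\pd(T^{(R)})$;
\item passing from $A$ to $\End_A(H)^{\opp}$ is an involution up to Morita
equivalence, and modules of finite projective dimension over $A$ are
equivalent to modules of finite injective dimension over $\End_A(H)$.
\end{enumerate}
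The aim of this paper is to prove all of this in a simpler way. No result of
\cite{FM}, \cite{MO} or \cite{Ma} is used in the proofs of our theorems. The
input is the Ringel duality of \cite{AHLU} and classical tilting theory, as
recalled in Section~\ref{s2}.

For (i) and (ii), the argument in \cite{FM} first builds
$\add(H)$-coresolutions, by replacing and shortening complexes, and then
deduces ext-injectivity. We reverse the order. Ext-injectivity of $H$ follows
in a few lines from injectivity of the injective cogenerator, and it implies
the rest.

For (iii), the argument in \cite{FM} dualizes a tilting resolution of $H$,
converts the result into a possibly infinite tilting complex, and determines
in two ways the last non-zero extension from $H$ to its dual. We compare $H$
with the regular module instead. Both are represented by bounded tilting
complexes, and the first term of one has a summand in common with the last
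term of the other. All we need to know about $H$ is that it has finite
projective dimension and contains every simple module. The outcome is
\[
\findim(A)=2\pd(T)=2\pd(T^{(R)}).
\]
In \cite[Proposition~24]{FM} the first equality was obtained under the
additional hypothesis that $R$ has a simple preserving duality. Question~2 in
\cite[Section~6]{Ma} asks for which algebras $\pd(T)=\pd(T^{(R)})$. For
algebras with a simple preserving duality and properly stratified Ringel dual,
the answer is thus: for all of them.

Several of the ideas are borrowed. Producing an extension from a common
summand of two minimal tilting complexes is the method of \cite{MO}, see also
\cite[Theorem~1]{Ma}, where it is applied to self-dual tilting modules. That
the ends of such a complex measure filtration dimensions is known from
\cite{MO} and \cite{Gr}. The embedding of the simple modules into $H$ appears
in \cite{FM}, and is used to detect injective dimensions in
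\cite[Section~5]{Ma}. Its role in (iv) is modelled on the theory of strong
tilting modules, see \cite[Section~6]{AR} and \cite{DH}. Lemma~\ref{ltop} is a
form of the dimension shift in \cite[Lemma~15]{FM}. What we add is the
identification of a \emph{particular} summand at each end of a tilting complex
(Lemma~\ref{lends}), which removes the need for self-duality of $T$.

Section~\ref{s3} reproves the criterion from \cite{FM} for $R$ to be properly
stratified. Statements (i)--(iii) are proved in Section~\ref{s4} and (iv) in
Section~\ref{s5}. We close with some examples and an appendix containing two
elementary lemmas.

\section{Notation}\label{s2}

\subsection{General conventions}\label{s2.1}

Algebras and modules are finite dimensional over an algebraically closed field
$\Bbbk$, and modules are left modules. Endomorphism algebras act on the right,
whereas $\circ$ is the usual composition of maps. The simple $A$-modules are
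$L(\lambda)$, $\lambda\in\Lambda$, with projective covers $P(\lambda)$ and
injective hulls $I(\lambda)$. Omitting $\lambda$ means taking the direct sum
over $\Lambda$. A superscript, as in $P^{(R)}$, indicates an algebra other
than $A$. We write $\F(\mathcal{C})$ for the category of modules filtered by
members of $\mathcal{C}$, and $\Pf$ and $\mathcal{I}(A)^{<\infty}$ for the
categories of modules of finite projective and finite injective dimension.
The supremum of $\pd$ on $\Pf$ is $\findim(A)$.

For $X,Y\in\mathcal{D}^b(A)$ put $\Ext^i_A(X,Y)=\Hom_{\mathcal{D}^b(A)}(X,Y[i])$ and
\[
d(X,Y)=\sup\{i\in\mathbb{Z}\mid \Ext_A^i(X,Y)\neq 0\},\qquad
\sup\varnothing=-\infty .
\]
If $X$ is \emph{perfect}, that is, isomorphic to a bounded complex of
projective modules, then $d(X,Y)<\infty$. A module $X\neq0$ is perfect if and
only if $X\in\Pf$, and then $\pd(X)=d(X,A)$.

A morphism is \emph{radical} if none of its components between indecomposable
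summands is invertible. Such morphisms form an ideal, and a radical
endomorphism is nilpotent. A complex is \emph{minimal} if its differentials
are radical. Every bounded complex over $\add(U)$, where $U$ is any module, is
homotopy equivalent to a minimal one.

A module $U\in\Pf$ is a \emph{generalized tilting module} if
$\Ext_A^{>0}(U,U)=0$ and ${}_AA$ has a finite $\add(U)$-coresolution. We use
the following classical facts, see \cite[Chapter~III]{Ha} for (T1) and (T2),
and the dual of \cite[Theorem~5.5]{AR} for (T3).
\begin{enumerate}[(T1)]
\item If $\Ext_A^{>0}(U,U)=0$, then $\mathcal{K}^b(\add(U))\to\mathcal{D}^b(A)$
is fully faithful.
\item If $U$ is a generalized tilting module, then this functor is an
equivalence onto the perfect complexes, and $\mathbf{R}\Hom_A(U,-)$ is an
equivalence $\mathcal{D}^b(A)\to\mathcal{D}^b(\End_A(U))$ which identifies the
perfect complexes on both sides.
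\item If $U$ is a generalized tilting module, then the modules with a finite
$\add(U)$-coresolution form a contravariantly finite subcategory.
\end{enumerate}
Lemmas~\ref{ltop} and \ref{lcorner} in the appendix depend on this subsection only.

\subsection{Stratified algebras}\label{s2.2}

Fix a linear order $\leq$ on $\Lambda$. Let $\Delta(\lambda)$ be the largest
quotient of $P(\lambda)$ whose composition factors have indices $\leq\lambda$.
Let $\bDelta(\lambda)$ be the largest quotient of $\Delta(\lambda)$ in which
$L(\lambda)$ occurs once. The submodules
$\bnabla(\lambda)\subset\nabla(\lambda)$ of $I(\lambda)$ are defined dually.
We abbreviate $\F(\{\Delta(\lambda)\mid\lambda\in\Lambda\})$ to $\F(\Delta)$,
and similarly for other families. The algebra $A$ is an \emph{SSS-algebra}
(strongly standardly stratified) if all $P(\lambda)$ lie in $\F(\Delta)$. It
is \emph{properly stratified} if both $A$ and $A^{\opp}$ are SSS-algebras.
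For an SSS-algebra the following holds, see \cite[Sections~1 and~2]{AHLU} and
\cite{Dl}.
\begin{enumerate}[(S1)]
\item $\Ext_A^{>0}(\Delta,\bnabla)=0$ and $\pd(\Delta)<\infty$. The category
$\F(\Delta)$ is closed under kernels of epimorphisms. The category
$\F(\bnabla)$ contains $I$ and is closed under cokernels of monomorphisms.
Moreover, $\nabla(\lambda)\in\F(\{\bnabla(\lambda)\})$.
\item $\F(\Delta)\cap\F(\bnabla)=\add(T)$ for a basic generalized tilting
module $T=\bigoplus_\lambda T(\lambda)$, the \emph{characteristic tilting
module}. For each indecomposable summand $T(\lambda)$ there are a monomorphism
$j_\lambda:\Delta(\lambda)\to T(\lambda)$, whose cokernel is filtered by
$\Delta(\mu)$ with $\mu<\lambda$, and an epimorphism
$\pi_\lambda:T(\lambda)\to\bnabla(\lambda)$ with kernel in $\F(\bnabla)$.
\end{enumerate}
In particular, $T(\lambda)$ has no composition factor $L(\mu)$ with
$\mu>\lambda$. If $A^{\opp}$ is an SSS-algebra, then the $\Bbbk$-dual
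statements hold for $A$:
\begin{enumerate}
\item[(S3)] $\F(\bDelta)$ contains $P$ and is closed under kernels of
epimorphisms, and $\Delta(\lambda)\in\F(\{\bDelta(\lambda)\})$. Each summand
$C(\lambda)$ of the \emph{characteristic cotilting module} $C$ surjects onto
$\nabla(\lambda)$ with kernel filtered by $\nabla(\mu)$, $\mu<\lambda$.
\end{enumerate}

\subsection{The Ringel dual}\label{s2.3}

From now on $A$ is an SSS-algebra. Its \emph{Ringel dual} is
$R=R(A)=\End_A(T)$, considered with the order $\leq_R$ opposite to $\leq$. Put
$F=\Hom_A(T,-)$. By \cite[Theorem~2.6]{AHLU}:
\begin{enumerate}[(R1)]
\item $R^{\opp}$ is an SSS-algebra, and $R(R^{\opp})$ is Morita equivalent to
$A^{\opp}$, compatibly with the indexing by $\Lambda$.
\item $F$ restricts to an equivalence of exact categories
$\F(\bnabla)\to\F(\bDelta^{(R)})$, which sends $\bnabla(\lambda)$,
$T(\lambda)$ and $I$ to $\bDelta^{(R)}(\lambda)$, $P^{(R)}(\lambda)$ and
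$C^{(R)}$, respectively.
\end{enumerate}
We write $F^{-1}$ for the inverse of this restriction, and $\Phi$ for the
derived equivalence $\mathbf{R}\Hom_A(T,-)$. On $\F(\bnabla)$ the functors
$\Phi$ and $F$ agree.

\section{Which Ringel duals are properly stratified?}\label{s3}

Let $S(\lambda)$ be the sum of the images of all maps $T(\mu)\to T(\lambda)$
with $\mu<\lambda$, and put $N(\lambda)=T(\lambda)/S(\lambda)$.

\begin{theorem}[{\cite[Theorem~3]{FM}}]\label{tcrit}
The following are equivalent: {\rm(I)} $R$ is properly stratified;
{\rm(II)} all $S(\lambda)$ lie in $\F(N)$; {\rm(III)} all $T(\lambda)$ lie in
$\F(N)$.
\end{theorem}

\begin{proof}
By (S3) for $R$, all terms of the exact sequence
\[
0\to K(\lambda)\to P^{(R)}(\lambda)\to\Delta^{(R)}(\lambda)\to0
\]
belong to $\F(\bDelta^{(R)})$. The module $K(\lambda)$ is a quotient of a sum
of modules $P^{(R)}(\mu)$ with $\mu<\lambda$, and these have no non-zero maps
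to $\Delta^{(R)}(\lambda)$. By (R2), the same statements hold after applying
$F^{-1}$, with $T(\mu)$ in place of $P^{(R)}(\mu)$. Hence
$F^{-1}K(\lambda)=S(\lambda)$ and $F^{-1}\Delta^{(R)}(\lambda)=N(\lambda)$.
So (II) and (III) say that $\F(\Delta^{(R)})$ contains all $K(\lambda)$,
respectively all $P^{(R)}(\lambda)$. By (S1), each of these means that $R$ is
an SSS-algebra. By (R1), this is equivalent to (I).
\end{proof}

\section{The module $H$}\label{s4}

When $R$ is properly stratified, we have
$T^{(R)}\in\F(\Delta^{(R)})\subset\F(\bDelta^{(R)})$, and we can define
$H=F^{-1}(T^{(R)})$.

\subsection{$H$ coresolves the modules of finite projective dimension}\label{s4.1}

The next theorem comprises Propositions~9 and 14, Corollary~16 and
Theorems~17 and 18 of \cite{FM}.

\begin{theorem}\label{tH}
Suppose that $R$ is properly stratified. Then:
\begin{enumerate}[(a)]
\item $H\in\Pf$, and $L$ embeds into $H$.
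\item $\Ext_A^{>0}(X,H)=0$ for all $X\in\Pf$.
\item $\Pf$ consists precisely of the modules with a finite
$\add(H)$-coresolution.
\item $H$ is a generalized tilting module, $\add(H)$ is the category of
ext-injective objects of $\Pf$, the category $\Pf$ is contravariantly finite,
and $\findim(A)=\pd(H)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Since $\Phi H=T^{(R)}$ is perfect, so is $H$. There are inclusions
$\bDelta^{(R)}\subset\Delta^{(R)}\subset T^{(R)}$ with cokernels in
$\F(\bDelta^{(R)})$. Applying $F^{-1}$ embeds $\bnabla$, and with it $L$,
into $H$.

(b) The complex $Z=\Phi X$ is perfect. The class of $R$-modules $M$ with
$d(Z,M)\leq0$ is closed under direct summands, extensions and cokernels of
monomorphisms. It contains $C^{(R)}$, because $d(Z,C^{(R)})=d(X,I)\leq0$. By
(S3) and induction on $\lambda$, it contains every $\nabla^{(R)}(\lambda)$.
Since $R$ is an SSS-algebra, $\nabla^{(R)}(\lambda)$ is filtered by copies of
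$\bnabla^{(R)}(\lambda)$. By Lemma~\ref{ltop}, the class therefore contains
every $\bnabla^{(R)}(\lambda)$, and hence $T^{(R)}$. Thus
$d(X,H)=d(Z,T^{(R)})\leq0$.

(c) Let $0\neq X\in\Pf$. By (T2), $\Phi X$ is isomorphic to a bounded complex
over $\add(T^{(R)})$. So $X$ is isomorphic to a bounded complex $H^\bullet$
over $\add(H)$, which we may take to be minimal. Let $H^p$ be its first
non-zero term. Lemma~\ref{lcorner}, which applies by (a) and (b), gives
$d(X,H)=-p$. Now (b) forces $p\geq0$, so $H^\bullet$ is a coresolution of $X$.
Conversely, a module with a finite $\add(H)$-coresolution has projective
dimension at most $\pd(H)$, by induction on the length of the coresolution.

(d) The last sentence shows that $\findim(A)=\pd(H)$. By (a), (b) and (c), the
latter applied to ${}_AA$, the module $H$ is a generalized tilting module.
Contravariant finiteness follows from (c) and (T3). Finally, $H$ is
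ext-injective in $\Pf$ by (b). If $X\in\Pf$ is ext-injective, then the
embedding $X\to H^0$ from (c) splits, as its cokernel lies in $\Pf$.
\end{proof}

\subsection{$H$ and the finitistic dimension in the presence of a duality}\label{s4.2}

A \emph{simple preserving duality} is a contravariant self-equivalence of the
category of $A$-modules which fixes every $L(\lambda)$ up to isomorphism. It
interchanges $\Delta(\lambda)$ and $\nabla(\lambda)$, so that
\begin{equation}\label{sym}
\pd(\Delta(\lambda))=\id(\nabla(\lambda))\qquad\text{for all }\lambda\in\Lambda.
\end{equation}
This is the only consequence of a duality that we use. The following theorem
contains both Theorem~19 and Proposition~24 of \cite{FM}.

\begin{theorem}\label{tmain}
Suppose that $A$ satisfies \eqref{sym}, for instance that $A$ has a simple
preserving duality, and that $R$ is properly stratified. Then
\[
\findim(A)=2\pd(T)=2\pd(T^{(R)}).
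\]
\end{theorem}

We deduce it from a statement in which $R$ plays no role.

\begin{proposition}\label{pmain}
Suppose that $A$ satisfies \eqref{sym}, and that $L$ embeds into some
$X\in\Pf$. Then $\findim(A)=\pd(X)=2\pd(T)$ and $d(X,T)=\pd(T)$.
\end{proposition}

The proof rests on a description of the two ends of a tilting complex.

\begin{lemma}\label{lends}
Let $X\in\Pf$ be isomorphic in $\mathcal{D}^b(A)$ to a minimal complex
$T^p\to\dots\to T^q$ over $\add(T)$ with $T^p\neq0\neq T^q$.
\begin{enumerate}[(a)]
\item We have $\max_\mu d(X,\bnabla(\mu))=-p$. If $\lambda$ is the largest
index attaining this maximum, then $T(\lambda)$ is a summand of $T^p$.
\item We have $\max_\mu d(\Delta(\mu),X)=q$. If $\lambda$ is the largest index
attaining this maximum, then $T(\lambda)$ is a summand of $T^q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) As $\Ext_A^{>0}(T,\bnabla)=0$, the groups $\Ext_A^i(X,\bnabla(\mu))$ are
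the cohomology of $\Hom_A(T^\bullet,\bnabla(\mu))$. They vanish for $i>-p$.
Let $\lambda$ be the largest index such that $T(\lambda)$ is a summand of
$T^p$, with inclusion $\iota$ and projection $\rho$. It suffices to show that
$\Ext_A^{-p}(X,\bnabla(\mu))$ is zero for $\mu>\lambda$ and non-zero for
$\mu=\lambda$.

For $\mu>\lambda$, the socle of $\bnabla(\mu)$ is not a composition factor of
$T^p$, so $\Hom_A(T^p,\bnabla(\mu))=0$. For $\mu=\lambda$, suppose that the
cocycle $\pi_\lambda\circ\rho$ is a coboundary $g\circ\partial$, where
$\partial:T^p\to T^{p+1}$ is the differential. Since
$\ker\pi_\lambda\in\F(\bnabla)$, we can write $g=\pi_\lambda\circ h$ with
$h:T^{p+1}\to T(\lambda)$. Then
\[
\pi_\lambda=\pi_\lambda\circ(h\circ\partial\circ\iota).
\]
The endomorphism in brackets is radical, hence nilpotent. This gives
$\pi_\lambda=0$, a contradiction.

(b) The argument is symmetric. The complex $\Hom_A(\Delta(\mu),T^\bullet)$
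computes $\Ext_A^i(\Delta(\mu),X)$ and vanishes in degrees $i>q$. Let
$\lambda$ be the largest index such that $T(\lambda)$ is a summand of $T^q$,
with inclusion $\iota$ and projection $\rho$. For $\mu>\lambda$ we have
$\Hom_A(\Delta(\mu),T^q)=0$. Suppose that
$\iota\circ j_\lambda=\partial\circ g$, where $\partial:T^{q-1}\to T^q$. Since
$\operatorname{coker}j_\lambda\in\F(\Delta)$, we can write
$g=h\circ j_\lambda$. Then
$j_\lambda=(\rho\circ\partial\circ h)\circ j_\lambda$, which again contradicts
nilpotency.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pmain}]
Fix $\mu\in\Lambda$ and put $n=\id(\nabla(\mu))$, which is finite by
\eqref{sym}. Since $\Ext_A^{n+1}(X/L,\nabla(\mu))=0$, the group
$\Ext_A^n(X,\nabla(\mu))$ surjects onto $\Ext_A^n(L,\nabla(\mu))\neq0$. So
$d(X,\nabla(\mu))=n$. Together with Lemma~\ref{ltop} and \eqref{sym} this
yields
\[
d(X,\bnabla(\mu))=d(X,\nabla(\mu))=\id(\nabla(\mu))=\pd(\Delta(\mu))
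=d(\Delta(\mu),A).
\]
Let $a$ be the maximum of this function of $\mu$, and let $\lambda$ be the
largest index attaining it. By (T2), both $X$ and $A$ are represented by
minimal bounded complexes over $\add(T)$. By Lemma~\ref{lends}, the complex
for $X$ begins in degree $-a$, the complex for $A$ ends in degree $a$, and
these two terms have the common summand $T(\lambda)$. Applying
Lemma~\ref{lcorner} three times, with $T$ regarded as a complex in degree
zero, we get
\[
\pd(X)=d(X,A)=2a,\qquad \pd(T)=d(T,A)=a,\qquad d(X,T)=a.
\]
For any $Y\in\Pf$ the module $X\oplus Y$ also satisfies the hypothesis. Hence
$\pd(Y)\leq\pd(X\oplus Y)=2a$, and so $\findim(A)=2a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tmain}]
By Theorem~\ref{tH}(a), we may take $X=H$ in Proposition~\ref{pmain}. It
remains to note that the equivalence $\Phi$ gives
$\pd(T^{(R)})=d(T^{(R)},R)=d(H,T)=\pd(T)$.
\end{proof}

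\section{The two-step duality}\label{s5}

Assume that $R$ is properly stratified. Put $B=B(A)=\End_A(H)$ and
$G=\Hom_\Bbbk(\Hom_A(-,H),\Bbbk)$. The following is Theorem~29 together with
Proposition~30 of \cite{FM}.

\begin{theorem}\label{ttwo}
\begin{enumerate}[(a)]
\item $B\cong\End_R(T^{(R)})$, and $(B^{\opp},\leq)$ is an SSS-algebra.
\item The Ringel dual of $B^{\opp}$ is the properly stratified algebra
$R^{\opp}$, and $B(B^{\opp})^{\opp}$ is Morita equivalent to $A$.
\item $G$ is an equivalence $\Pf\to\mathcal{I}(B)^{<\infty}$, with inverse
$\Hom_B(G(A),-)$.
\end{enumerate}
\end{theorem}

\begin{proof}
By (R2) we have $B(A)\cong\End_R(T^{(R)})=R(R(A))$. Apply (R1) to the
SSS-algebra $R$. It says that $B^{\opp}$ is an SSS-algebra and, as Ringel
duals are basic, that $R(B^{\opp})\cong R^{\opp}$. Consequently
$B(B^{\opp})\cong R(R(B^{\opp}))\cong R(R^{\opp})$, which is Morita equivalent
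to $A^{\opp}$ by (R1). This proves (a) and (b).

For (c) we show that $E=\Hom_A(-,H)$ is a duality between $\Pf$ and
$\mathcal{P}(B^{\opp})^{<\infty}$. By Theorem~\ref{tH}(b), $E$ is exact on
$\Pf$. It therefore turns a finite $\add(H)$-coresolution of $Y\in\Pf$ into a
finite projective resolution of $EY$. The map
$\Hom_A(X,Y)\to\Hom_{B^{\opp}}(EY,EX)$ is bijective for $Y\in\add(H)$. By left
exactness, it is then bijective for all $Y\in\Pf$.

To see that every $Z\in\mathcal{P}(B^{\opp})^{<\infty}$ lies in the essential
image, we use induction on $\pd(Z)$. Projective modules come from $\add(H)$.
For any other $Z$, induction and fullness provide an exact sequence
\[
0\to EY\xrightarrow{\,Ef\,}EH'\to Z\to0
\]
with $H'\in\add(H)$, $Y\in\Pf$ and $f:H'\to Y$. We have
$\Hom_A(\operatorname{coker}f,H)=\ker(Ef)=0$. As $L$ embeds into $H$, this
forces $f$ to be surjective. Thus $\ker f\in\Pf$ and $E(\ker f)\cong Z$.

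Composing $E$ with the $\Bbbk$-duality shows that $G$ is an equivalence. Its
inverse is as stated, because $\Hom_B(G(A),G(X))\cong\Hom_A(A,X)\cong X$
naturally in $X\in\Pf$.
\end{proof}

\section{Examples}\label{s6}

\subsection{Algebras whose tilting modules are cotilting}

Let $A$ be properly stratified with $T\cong C$. Then $I$ has a finite
$\add(T)$-resolution, so $I\in\Pf$. If $A$ has a simple preserving duality,
then Proposition~\ref{pmain} with $X=I$ is the theorem of \cite{MO}.

With or without a duality, comparing the largest composition factors gives
$T(\lambda)\cong C(\lambda)$. By (S3) and (R2), the module $F\nabla(\lambda)$
is a quotient of $P^{(R)}(\lambda)$ by a submodule filtered by quotients of
$P^{(R)}(\mu)$, $\mu<\lambda$. It is also filtered by copies of
$\bDelta^{(R)}(\lambda)$, and so it equals $\Delta^{(R)}(\lambda)$. Since $T$
and $I$ lie in $\F(\nabla)$, both $R=FT$ and $C^{(R)}=FI$ lie in
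$\F(\Delta^{(R)})$. Hence $R$ is properly stratified, $C^{(R)}\cong T^{(R)}$
and $H\cong I$. This recovers \cite[Theorem~5]{FM}.

\subsection{A Ringel dual without duality}

The algebra $A$ in \cite[Subsection~9.3]{FM} has a simple preserving duality.
Its Ringel dual is properly stratified but has no such duality. Thus
\cite[Proposition~24]{FM} does not cover it, while Theorem~\ref{tmain} does.
Here $\Delta(2)$ is projective and $\pd(\Delta(1))=1$, so
$\pd(T)=\pd(T^{(R)})=1$ and $\findim(A)=2$.

\subsection{The embedding of $L$ cannot be omitted}

The properly stratified algebra in \cite[Section~4]{Ma} has a simple
preserving duality and satisfies $\findim(A)=\pd(T)=1$.
Proposition~\ref{pmain} locates the reason for this failure of the formula:
some simple module embeds into no module of finite projective dimension.

\section{Appendix: Two elementary lemmas}\label{sapp}

Here the algebra is arbitrary.

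\begin{lemma}\label{ltop}
Let $Z$ be a perfect complex, and let $M\neq0$ be a module filtered by copies
of a module $V$. Then $d(Z,M)=d(Z,V)$.
\end{lemma}

\begin{proof}
Put $n=d(Z,V)<\infty$. For $i>n$ the functor $\Ext^i(Z,-)$ vanishes on
$\F(\{V\})$. This settles the case $n=-\infty$. Otherwise, an epimorphism
$M\to V$ with kernel in $\F(\{V\})$ induces an epimorphism from $\Ext^n(Z,M)$
onto $\Ext^n(Z,V)\neq0$.
\end{proof}

\begin{lemma}\label{lcorner}
Let $U$ be a module with $\Ext^{>0}(U,U)=0$. Let $X^\bullet$ and $Y^\bullet$
be minimal bounded complexes over $\add(U)$ such that $X^i=0$ for $i<p$ and
$Y^i=0$ for $i>q$. If $X^p$ and $Y^q$ have a common non-zero summand, then
$d(X^\bullet,Y^\bullet)=q-p$.
\end{lemma}

\begin{proof}
By (T1) we may compute in the homotopy category. For $i>q-p$ there are no
non-zero chain maps $X^\bullet\to Y^\bullet[i]$. For $i=q-p$ the chain maps
are just the homomorphisms $X^p\to Y^q$, and the null-homotopic ones are
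radical by minimality. The projection onto the common summand, followed by its
inclusion, is not radical.
\end{proof}

\end{document}
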